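\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[A zero-or-full law for curved arcs]{A Zero-or-Full Law for
Intersections of Self-Similar Sets with All Curved Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

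\begin{abstract}
For a finite set $D\subset\R^2$, let $F_\lambda$ be the attractor of
$\{\lambda z+d:d\in D\}$. The four-corner Cantor dusts are the basic
example. Consider the ratios $\lambda$ for which $F_\lambda$ is strongly
separated and has dimension $s>1$. For almost every such $\lambda$, we prove
that \emph{every} $C^2$ arc $\Gamma$ with nonvanishing curvature satisfies
\[
\dimH(F_\lambda\cap\Gamma)\in\{0,s-1\}.
\]
In the second case the intersection has positive, $\sigma$-finite
$(s-1)$-dimensional measure, and it survives $C^1$-small perturbations of
$\Gamma$. Away from a closed zero-dimensional set of tangent directions, this
measure is finite, and the convolution of the self-similar measure with arc
length is H\"older continuous.

For the Minkowski sum $F_\lambda+\Gamma$, it follows that the points whose
representations form a set of dimension $s-1$ make up an open dense subset of
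full measure.
\end{abstract}

\maketitle

\section{Introduction and main results}

How large is the intersection of a planar fractal with a given curve? Suppose
that $F\subset\R^2$ is compact and $0<\HH^s(F)<\infty$, where $1<s<2$ and
$\HH^s$ is Hausdorff measure. By Marstrand's slicing
theorem~\cite{Marstrand}, almost every line through almost every point of $F$
meets $F$ in Hausdorff dimension $s-1$. The theorem says nothing about a curve
chosen in advance. We show that for typical self-similar sets such a curve has
only two options, provided that it bends.

Let $D\subset\R^2$ be a finite set with $b$ elements. For $0<\lambda<1$, put
\[
F_\lambda:=\Bigl\{\sum_{j\geq0}\lambda^jd_j:d_j\in D\Bigr\},
\qquad
s=s(\lambda):=\frac{\log b}{\log(1/\lambda)},
\]
and let $\mu_\lambda$ be the law of the series when the digits are independent
and uniform. Let $\Lambda(D)$ be the set of $\lambda>1/b$ for which the sets
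$\lambda F_\lambda+d$, $d\in D$, are pairwise disjoint. For these ratios,
$\dimH F_\lambda=s\in(1,2)$. When $D=\{0,1\}^2$ we have
$\Lambda(D)=(1/4,1/2)$, and $C_\lambda:=(1-\lambda)F_\lambda$ is the
four-corner Cantor dust. A \emph{curved arc} is a compact embedded regular
$C^2$ arc whose curvature does not vanish. Its $\delta$-neighborhood is written
$\Gamma^\delta$.

Upper bounds for all lines in nonresonant directions are due to
Shmerkin~\cite{Shmerkin19} and Wu~\cite{Wu}. Yu~\cite{Yu} took up the problem
for curved manifolds. For missing-digit measures $\mu$ in the plane whose
Fourier $\ell^1$-dimension exceeds $3/2$, he proved
$\mu(\Gamma^\delta)=O(\delta)$, together with lower bounds for box dimension
that fall short of $s-1$. He also asked for examples with
$\mu(\Gamma^\delta)\asymp\delta$.

Lower bounds have mostly been studied one curve at a time. Jiang, Kong, Li,
and Wang~\cite{JKLW} conjectured that the unit circle $S^1$ meets $C_{1/3}$ in
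dimension $s-1$. Li, Shen, and Wu~\cite{LSW} proved that
$\dimH(C_\lambda\cap S^1)>0$ for $\lambda>\sqrt2-1$. Answering a question of
Simon and Taylor~\cite{ST}, they also showed that $C_\lambda+S^1$ has interior
points for every $\lambda\in(1/4,1/2)$. Jiang, Li, and Xi~\cite{JLX} considered
the curves $x^\kappa+y^\kappa=1$, $\kappa>1$. They obtained positive dimension
for $\lambda=1/3$ and for $\lambda\geq(\sqrt3-1)/2$. They obtained the value
$s-1$ for each fixed irrational $\kappa$ and almost every $\lambda>\sqrt3/4$.
For lines, Jiang and Xi~\cite{JX} proved that if $\lambda\geq(\sqrt3-1)/2$ and
the slope avoids a zero-dimensional set, then every slice of $C_\lambda$ with
two points has dimension $s-1$. These arguments use explicit covering
properties of the dust.

Results that hold throughout the range $s>1$, for a whole family of curves at
once, are known for random sets such as fractal percolation; see Rams and
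Simon~\cite{RS}, Peres and Rams~\cite{PR}, and Shmerkin and
Suomala~\cite{SSu}. Those models have infinitely many independent random
choices. In our main theorem the only randomness is one real number, and the
family consists of all curved arcs.

\begin{thm}\label{thm:arcs}
For Lebesgue almost every $\lambda\in\Lambda(D)$ there is a closed set
$Z_\lambda$ of directions, with $\dimH Z_\lambda=0$, such that the following
hold for every curved arc $\Gamma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Either $\dimH(F_\lambda\cap\Gamma)=0$, or the restriction of $\HH^{s-1}$
to $F_\lambda\cap\Gamma$ is nonzero and $\sigma$-finite. In particular,
\[
\dimH(F_\lambda\cap\Gamma)\in\{0,s-1\}.
\]
\item If $\dimH(F_\lambda\cap\Gamma)>0$, then every $C^1$ arc that is
sufficiently $C^1$-close to $\Gamma$ meets $F_\lambda$ in positive dimension.
\item If $\dimH(F_\lambda\cap\Gamma)>0$ and no tangent direction of $\Gamma$
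lies in $Z_\lambda$, then
\[
0<\HH^{s-1}(F_\lambda\cap\Gamma)<\infty,
\qquad
\mu_\lambda(\Gamma^\delta)\asymp\delta\quad(\delta\to0).
\]
\item Suppose that no tangent direction of $\Gamma$ lies in $Z_\lambda$. Let
$\sigma$ be arc length on $\Gamma$ multiplied by a Lipschitz function that
vanishes near the endpoints. Then $\mu_\lambda*\sigma$ has a H\"older
continuous density.
\end{enumerate}
\end{thm}

Part (i) extends at once to countable unions of curved arcs and points, and so
to every real-analytic arc that is not a segment. Curvature cannot be dropped,
since a horizontal line can meet $C_\lambda$ in dimension $s/2$.

For lines, the projections of $\mu_\lambda$ are known to have $L^q$ densities
outside a zero-dimensional set of directions~\cite{SSo,Shmerkin19}. We obtain
continuous densities, and these determine the size of every slice.

\begin{thm}\label{thm:lines}
For almost every $\lambda\in\Lambda(D)$, the following holds for all $t$
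outside a set of Hausdorff dimension zero. The image of $\mu_\lambda$ under
$(x,y)\mapsto y-tx$ has a H\"older continuous density $h$. For every $a\in\R$,
the intersection of $F_\lambda$ with the line $y=a+tx$ has positive and finite
$\HH^{s-1}$-measure if $h(a)>0$, and has upper box dimension zero if $h(a)=0$.
\end{thm}

Theorem~\ref{thm:arcs} ties the intersection problem to the sum problem.

\begin{cor}\label{cor:sum}
For almost every $\lambda\in\Lambda(D)$ and every curved arc $\Gamma$, the set
\[
\mathcal G:=\{z\in\R^2:\dimH(F_\lambda\cap(z-\Gamma))=s-1\}
\]
is open in $\R^2$, is dense in $F_\lambda+\Gamma$, and contains Lebesgue almost
every point of $F_\lambda+\Gamma$.
\end{cor}

Since all arcs are treated at once, the factor $1-\lambda$ in the definition
of $C_\lambda$ is harmless. Combining Theorem~\ref{thm:arcs}(i) with the
positivity result of~\cite{JLX} quoted above gives the following. For the
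circle and $\lambda>\sqrt2-1$, one can use \cite[Theorem~1.1(iii)]{LSW}
instead.

\begin{cor}\label{cor:fermat}
For almost every $\lambda\in(1/4,1/2)$ and every $\kappa>1$, the set
$\{(x,y)\in C_\lambda:x^\kappa+y^\kappa=1\}$ has dimension $0$ or $s-1$. For
almost every $\lambda\in((\sqrt3-1)/2,1/2)$ and every $\kappa>1$, it has
dimension $s-1$ and positive $\HH^{s-1}$-measure.
\end{cor}

Our method does not exhibit an individual ratio. In particular, it does not
decide the conjecture of~\cite{JKLW} at $\lambda=1/3$.

The proof treats the ratio and the slope as one two-dimensional parameter. A
fractal uncertainty principle shows that a large oscillation of the projected
measure nearly determines this parameter, one block of digits after another.
As a result, the triples (ratio, slope, intercept) with large oscillation
occupy a set of dimension at most $1+\eps$. For a typical ratio this leaves
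dimension $\eps$ for the slope and intercept together, and exponential
separation removes what is left. Curvature is needed only to ensure that an
arc spends little time near the slopes where separation fails. The one deep
result that we quote is Shmerkin's Frostman estimate,
Theorem~\ref{thm:shmerkin} below.

Section~\ref{sec:prelim} sets up notation and counting estimates.
Section~\ref{sec:noncon} proves a nonconcentration bound, which
Section~\ref{sec:fup} turns into the uncertainty principle.
Section~\ref{sec:osc} bounds the oscillation of projections. The main results
are proved in Section~\ref{sec:arcs}, and Section~\ref{sec:open} lists open
problems.

\section{Preliminaries}\label{sec:prelim}

We assume that $D$ is not contained in a line, since otherwise
$\Lambda(D)=\varnothing$. Put $\ee(x):=e^{2\pi ix}$. The letters $C,c$ denote
positive constants that may change from line to line. Note that
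$(b\lambda)^{-1}=\lambda^{s-1}$. We often omit $\lambda$ from the notation.

For a finite or infinite word $w=w_0w_1\cdots$ over $D$, put
\[
z_w=(x_w,y_w):=\sum_j\lambda^jw_j .
\]
Infinite words are denoted by $\omega$, and $\omega|n$ is the prefix of length
$n$. For $w\in D^n$, the set $F_w:=z_w+\lambda^nF$ is a level-$n$ cylinder. If
$\lambda\in\Lambda(D)$, then distinct level-$n$ cylinders are at distance at
least $c\lambda^n$, and so are the corresponding points $z_w$.

A \emph{parameter} is a pair $\theta=(\lambda,t)\in(1/b,1)\times\R$. Define
\[
\Pi_\theta w:=y_w-tx_w,
\qquad
v_\theta(w):=\nabla_\theta\Pi_\theta w\in\R^2,
\]
and let $\nu_\theta$ be the law of $\Pi_\theta\omega$ for a uniformly random
$\omega$. Locally in $\theta$, each derivative of $\Pi_\theta w$ is bounded
uniformly in $w$. For $u\in D^n$,
\begin{equation}\label{eq:concat}
\begin{aligned}
\Pi_\theta(uw)&=\Pi_\theta u+\lambda^n\Pi_\theta w,\\
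v_\theta(uw)&=v_\theta(u)+\lambda^n\bigl(v_\theta(w)
+(n\lambda^{-1}\Pi_\theta w,0)\bigr).
\end{aligned}
\end{equation}
Let $\Delta_n(\theta)$ be the minimum of $|\Pi_\theta w-\Pi_\theta w'|$ over
distinct $w,w'\in D^n$. We call $\theta$ \emph{separated} if, for some $R$, we
have $\Delta_n(\theta)\geq\lambda^{Rn}$ for all $n\geq1$. When $\lambda$ is
fixed, we also say that the slope $t$ is separated.

\begin{lem}\label{lem:slopes}
Let $\lambda\in\Lambda(D)$, $R\geq2$, and let $J$ be a bounded interval. For
large $j$, the set $\{t\in J:\Delta_j(\lambda,t)<\lambda^{Rj}\}$ is covered by
$b^{2j}$ intervals of length $C\lambda^{(R-1)j}$. The slopes that are not
separated form a set of Hausdorff dimension zero.
\end{lem}

\begin{proof}
Write $z_w-z_{w'}=(x,y)$, so that $|(x,y)|\geq c\lambda^j$. If
$|y-tx|<\lambda^{Rj}$ and $j$ is large, then $|x|\geq c\lambda^j$ and
$|t-y/x|\leq C\lambda^{(R-1)j}$. This proves the first claim. Since $\Delta_j$
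is nonincreasing, a slope that is not separated lies in infinitely many of
these sets for each $R$. Such slopes have dimension at most $2s/(R-1)$.
\end{proof}

\begin{thm}[Shmerkin {\cite[Theorem~6.2]{Shmerkin19}}]\label{thm:shmerkin}
Let $\nu$ be the self-similar measure of finitely many maps $x\mapsto rx+a_i$,
$0<r<1$, with probabilities $p_i$. Suppose that for some $c>0$ and infinitely
many $n$, the translation parts of distinct $n$-fold compositions differ by at
least $c^n$. If $0<\beta<\min\{1,\log\max_ip_i/\log r\}$, then
$\nu(I)\leq C_\beta|I|^\beta$ for every interval $I$.
\end{thm}

We use it as follows. Let $\theta$ be separated, let $p$ be a probability
vector on $D^k$ with zero entries allowed, and put
$\beta_p:=\min\{1,\log\max p/\log\lambda^k\}$. For every $\eps>0$ there is $C$
such that, for all $m$ and all intervals $I$ of length $\lambda^{mk}$,
\begin{equation}\label{eq:shmerkin}
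\sum_{\Pi_\theta(u_1\cdots u_m)\in I}p(u_1)\cdots p(u_m)
\leq C\lambda^{(\beta_p-\eps)mk}.
\end{equation}

We shall always work near a separated parameter $\theta_0=(\lambda_0,t_0)$. A
\emph{neighborhood} is a small product $I\times J$ of open intervals containing
$\theta_0$. Fix a large interval $P$ centered at $0$, so that
$x_d+\lambda P\subset P$ for all $d\in D$ and the $x$-coordinates of $F$ are
interior to $P$. For $f:P\to\R$ and $w\in D^n$, define
\[
f_w(x):=\lambda^{-n}\bigl(f(x_w+\lambda^nx)-y_w\bigr).
\]
The graph of $f_w$ is the graph of $f$ as seen from the cylinder $F_w$. Fix a
constant $M$ that is large in terms of $D$ and $\theta_0$, and put
\[
X_n(f):=\{w\in D^n:|f_w(0)|\leq M\}.
\]
Let $f$ be $C^1$ with $f'(P)\subset J$. Because $M$ is large, $X_n(f)$ contains
every word whose cylinder meets the graph, and for $u\in D^n$,
\begin{equation}\label{eq:tree}
uw\in X_{n+k}(f)\iff u\in X_n(f)\text{ and }w\in X_k(f_u).
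\end{equation}
For $f(x)=a+tx$ we write
\[
X_n(\theta,a)=\{w\in D^n:|a-\Pi_\theta w|\leq M\lambda^n\}
\]
and call this set a \emph{slice}. Finally, let $m_f$ be the image of $\mu$
under $(x,y)\mapsto y-f(x)$.

\begin{lem}\label{lem:count}
Let $\theta_0$ be separated and $\eps>0$. There are a neighborhood $I\times J$
and a constant $C$ such that, if $\lambda\in I$ and $f'(P)\subset J$, then
\[
\#X_n(f)\leq C(b\lambda)^n\lambda^{-\eps n},
\qquad
m_f([a-\delta,a+\delta])\leq C\delta^{1-\eps}
\]
for all $n\geq0$, $a\in\R$, and $0<\delta\leq1$. The second bound applies in
particular to $\nu_\theta$, $\theta\in I\times J$.
\end{lem}

\begin{proof}
By \eqref{eq:shmerkin}, there is $k$ such that each interval of length
$4M\lambda_0^k$ contains $\Pi_{\theta_0}w$ for at most
$\frac12(b\lambda_0)^k\lambda_0^{-\eps k}$ words $w\in D^k$. On a small
neighborhood, $f(x_w)-y_w$ is uniformly close to $f(0)-\Pi_{\theta_0}w$. Hence
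$\#X_k(f)\leq(b\lambda)^k\lambda^{-\eps k}$. Since $f_u'(P)\subset f'(P)$, we
can iterate by \eqref{eq:tree}. The second bound follows from
$m_f([a-\lambda^n,a+\lambda^n])\leq b^{-n}\#X_n(f+a)$.
\end{proof}

Let $\mathcal P$ be the set of functions supported in $[-1,1]$ that have
integral zero and $C^3$-norm at most $1$. Write
$\psi_\delta(y):=\delta^{-1}\psi(y/\delta)$. For a signed measure $m$ on $\R$,
put
\[
\osc_\delta(m,a):=\sup_{\psi\in\mathcal P}|m*\psi_\delta(a)|,
\qquad
\osc_\delta(m):=\sup_a\osc_\delta(m,a).
\]
Fix a smooth probability density $\phi$ supported in $[-1,1]$, and let
$0<r<1$. Then $\phi-\phi_r$ is a multiple of a member of $\mathcal P$.
Consequently, if $\osc_{r^j}(m)\leq Cr^{\gamma j}$ for $j\geq j_0$, then $m$
has a continuous density $h$ with
\begin{equation}\label{eq:holder}
\|h-m*\phi_{r^j}\|_\infty\leq C'r^{\gamma j}\qquad(j\geq j_0).
\end{equation}
As $m*\phi_\delta$ is $O(\delta^{-2})$-Lipschitz, $h$ is H\"older continuous.

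\section{Nonconcentration of gradients along a slice}\label{sec:noncon}

The goal of this section is to show that the gradients $v_\theta(w)$ of the
words in a slice do not concentrate near any line. For a unit vector
$\alpha=(\alpha_1,\alpha_2)$, put
\[
\Psi(w):=\bigl(\Pi_\theta w,\ \alpha\cdot v_\theta(w)\bigr),
\qquad
A:=\begin{pmatrix}\lambda&0\\ \alpha_1&\lambda\end{pmatrix}.
\]
By \eqref{eq:concat}, $\Psi(uw)=\Psi(u)+A^n\Psi(w)$ for $u\in D^n$. Also
$\|A^{\pm n}\|\leq C(n+1)\lambda^{\pm n}$.

We begin with a bound on average. Its proof combines the Erd\H{o}s--Kahane
argument (see~\cite{PSS}) with the device of splitting off a sparse set of
digits, as in~\cite{Shmerkin14}.

\begin{lem}\label{lem:collision}
Fix a separated $\theta$ and a unit vector $\alpha$, and let $\varrho$ be the
law of $\Psi(\omega)$. There is $\gamma>0$ such that
\[
(\varrho\times\varrho)\{(z,z'):|z-z'|\leq\delta\}\leq C\delta^{1+\gamma}
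\qquad(\delta>0).
\]
\end{lem}

\begin{proof}
For any probability measure on $\R^2$, the left side is comparable to
$\delta^2\int_{|\xi|\leq1/\delta}|\widehat\varrho|^2$. Choose $L$ with
$b^{L-2}\lambda^L>1$. It suffices to treat $\delta=\lambda^{Lm}$, $m\geq1$.
Write $\varrho=\varrho'*\varrho''$, where $\varrho''$ comes from the digits in
positions congruent to $0$ or $1$ modulo $L$. Theorem~\ref{thm:shmerkin}
applies to the first marginal of $\varrho'$, with every exponent below $1$.
Hence, for every $\eps>0$,
\begin{equation}\label{eq:rhoprime}
\int_{|\xi|\leq1/\delta}|\widehat{\varrho'}|^2\leq C_\eps\delta^{-1-\eps}.
\end{equation}

The differences $\Psi(u)-\Psi(u')$, $u,u'\in D^2$, span $\R^2$. Indeed, if
$\alpha_2\neq0$, then $\Psi(d)=(y_d-tx_d,-\alpha_2x_d)$ is an invertible linear
function of $d\in D$. If $\alpha_2=0$, the differences include a vector $(h,0)$
with $h\neq0$ and its image $(\lambda h,\alpha_1h)$. Take two independent
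differences $g_1,g_2$, and let $\mathcal Z$ be the lattice
$\{\xi:\xi\cdot g_1,\xi\cdot g_2\in\Z\}$. With $B:=(A^{\mathsf T})^L$,
\[
|\widehat{\varrho''}(\xi)|\leq
\prod_{i=0}^m\bigl(1-c\dist(B^i\xi,\mathcal Z)^2\bigr).
\]

For $|\xi|\leq1/\delta$, let $\xi_i$ be a point of $\mathcal Z$ nearest to
$B^i\xi$. There are $O(m^2)$ possibilities for $\xi_m$. Given $\xi_{i+1}$,
there are $O(1)$ possibilities for $\xi_i$. If both $B^i\xi$ and $B^{i+1}\xi$
lie within a small constant $c_0$ of $\mathcal Z$, there is at most one.
Therefore, for small $\beta>0$, the frequencies for which at most $\beta m$ of
the distances exceed $c_0$ give $O(\delta^{-1/2})$ values of $\xi_0$. They form
a set of area $O(\delta^{-1/2})$. At all other frequencies,
$|\widehat{\varrho''}|\leq\delta^{\gamma}$ for some $\gamma\in(0,1/2)$. By
\eqref{eq:rhoprime} with $\eps=\gamma$,
\[
\int_{|\xi|\leq1/\delta}|\widehat\varrho|^2
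\leq C\delta^{-1/2}+C\delta^{-1+\gamma}.\qedhere
\]
\end{proof}

To pass to a bound at every point, we apply Theorem~\ref{thm:shmerkin} with
weights that favor the heavy words. A reweighting of this kind is also used
in~\cite{JX}.

\begin{prop}\label{prop:noncon}
Let $\theta_0$ be separated. There are $\gamma>0$, $C$, and a neighborhood such
that, for every $\theta$ in it, every unit vector $\alpha$, and every $n$, a
square of side $\lambda^n$ contains $\Psi(w)$ for at most
$C(b\lambda)^n\lambda^{\gamma n}$ words $w\in D^n$.
\end{prop}

\begin{proof}
Choose a rectangle $\mathcal R$ centered at $0$ such that the maps
$z\mapsto\Psi(d)+Az$ send $\mathcal R$ into $\mathcal R$ and $2\mathcal R$ into
$2\mathcal R$, for all $\alpha$ and all $\theta$ near $\theta_0$. Put
\[
Y_n(z;\mathcal R):=\{w\in D^n:z\in\Psi(w)+A^n\mathcal R\}.
\]
If $uw\in Y_{n+k}(z;\mathcal R)$ with $u\in D^n$, then $u\in Y_n(z;\mathcal R)$
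and $w\in Y_k(A^{-n}(z-\Psi(u));\mathcal R)$. Thus
$\sup_z\#Y_n(z;\mathcal R)$ is submultiplicative in $n$. The same holds for
$2\mathcal R$.

First fix $\theta=\theta_0$ and $\alpha$. For $u\in D^k$, let $N(u)$ be the
number of $u'\in D^k$ with $|\Psi(u)-\Psi(u')|\leq\diam(2A^k\mathcal R)$. Take
$\gamma>0$ smaller than both $(s-1)/3$ and the exponent in
Lemma~\ref{lem:collision}, and put $\bar N:=(b\lambda)^k\lambda^{\gamma k}$. For
large $k$, Lemma~\ref{lem:collision} and \eqref{eq:shmerkin} give
\[
\sum_uN(u)\leq b^k\bar N,
\qquad
\max_uN(u)\leq(b\lambda)^k\lambda^{-\gamma k}.
\]
Let $p(u):=(N(u)+\bar N)/W$, where the normalizing constant satisfies
$b^k\bar N\leq W\leq2b^k\bar N$. Then
$\max p\leq2b^{-k}\lambda^{-2\gamma k}\leq\lambda^k$ for large $k$, so
$\beta_p=1$.

Let $n=mk$ and $Y=Y_n(z;2\mathcal R)$. Write its words as $u_1\cdots u_m$ with
$u_i\in D^k$. Given $u_1,\dots,u_{i-1}$, the number of possible next blocks is
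at most $N(u_i)$ for each of them. Choosing each block uniformly among the
possible ones shows that $\sum_Y\prod_iN(u_i)^{-1}\leq1$. The projections
$\Pi_\theta w$, $w\in Y$, lie in an interval of length $C\lambda^n$. By the
Cauchy--Schwarz inequality and \eqref{eq:shmerkin},
\[
(\#Y)^2\leq\sum_Y\prod_iN(u_i)\leq CW^m\lambda^{(1-\gamma/4)n}
\leq C2^m(b\lambda)^{2n}\lambda^{3\gamma n/4}.
\]
Taking first $k$ and then $m$ large, we find one $n$ for which
\[
\sup_z\#Y_n(z;2\mathcal R)\leq\tfrac12(b\lambda)^n\lambda^{\gamma n/4}.
\]

For this $n$ and all nearby pairs $(\theta,\alpha)$, the set
$Y_n(z;\mathcal R)$ is contained in the set $Y_n(z;2\mathcal R)$ of the
original pair. Submultiplicativity then gives
$\#Y_n(z;\mathcal R)\leq C(b\lambda)^n\lambda^{\gamma n/4}$ for all $n$. By
compactness of the unit circle, such a bound holds uniformly in $\alpha$.
Finally, a square of side $\lambda^n$ is covered by $O((n+1)^2)$ translates of
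$-A^n\mathcal R$. Decreasing $\gamma$ completes the proof.
\end{proof}

\section{An uncertainty principle for slices}\label{sec:fup}

Here we show that an exponential sum over a slice is small outside very few
frequencies, whatever its coefficients. The argument is a version of
Dolgopyat's method in the form developed by Dyatlov and Jin~\cite{DJ}; see
\cite{BLT} for higher dimensions. We need a variant in which the set of
frequencies is arbitrary.

\subsection{Trees of frequencies}

Let $K\geq4$. A \emph{$0$-tree} is a point of $\R^2$, which is also its marked
point. A \emph{$(k+1)$-tree} is a union $S=S'\cup S''$ of two $k$-trees whose
marked points $\zeta',\zeta''$ satisfy
\[
r_S:=|\zeta''-\zeta'|\geq1,
\qquad
\diam S',\ \diam S''\leq r_S/K .
\]
We mark $\zeta_S:=\zeta'$ and put $\alpha_S:=(\zeta''-\zeta')/r_S$. The
\emph{nodes} of a tree are the trees with more than one point that occur in its
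construction, itself included. Each point of a $k$-tree lies in $k$ nodes
$S_1\subset\dots\subset S_k$, and $r_{S_{i+1}}\geq Kr_{S_i}$.

\begin{lem}\label{lem:trees}
There is an absolute constant $C_0$ with the following property. If
$T\subset\R^2$ is $1$-separated, $\diam T\leq K^n$ with $n\geq-1$, and $T$
contains no $k$-tree, then $\#T\leq2^{n+1}(C_0K^4)^k$.
\end{lem}

\begin{proof}
The cases $k=0$ and $n=-1$ are trivial, and we use induction on $n$. Split $T$
into at most $C_0K^4$ pieces of diameter at most $K^{n-2}/3$. A piece without a
$(k-1)$-tree has at most $2^n(C_0K^4)^{k-1}$ points. Any two other pieces are
within $K^{n-1}/3$ of each other, since otherwise their trees would form a
$k$-tree. Their union therefore has diameter at most $K^{n-1}$, and has at most
$2^n(C_0K^4)^k$ points.
\end{proof}

\begin{lem}\label{lem:damping}
Let $C_*\geq1$, and let $K$ be large in terms of $C_*$. Let $T$ be a $k$-tree
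and let $|\sigma_\zeta|=1$ for $\zeta\in T$. There are functions
$\chi_S:\R^2\to[0,1]$, one for each node, such that
\begin{equation}\label{eq:damping}
\Bigl|2^{-k}\sum_{\zeta\in T}\sigma_\zeta\ee(\zeta\cdot v)\Bigr|^2
\leq2^{-k}\sum_{\zeta\in T}\prod_{S\ni\zeta}\chi_S(v).
\end{equation}
Moreover, as $v$ ranges over the points of a ball of radius $C_*/r_S$ at which
$\chi_S>1-K^{-2}$, the number $\alpha_S\cdot v$ stays in $C$ intervals of length
$C/(Kr_S)$. Here $C$ depends only on $C_*$.
\end{lem}

\begin{proof}
For a single point $S=\{\zeta\}$, put $G_S:=\sigma_\zeta$, $U_S:=1$, and
$r_S:=0$. For a node $S=S'\cup S''$, put $E(v):=\ee(r_S\alpha_S\cdot v)$ and
\begin{align*}
G_S&:=\tfrac12(G_{S'}+EG_{S''}),&
W_S&:=\tfrac12(U_{S'}^2+U_{S''}^2),\\
U_S^2&:=\tfrac12(W_S+|G_S|^2),&
\chi_S&:=U_S^2/W_S .
\end{align*}
By induction, $|G_S|^2\leq U_S^2\leq W_S\leq2U_S^2$. The left side of
\eqref{eq:damping} is $|G_T|^2$. Iterating $U_S^2=\chi_SW_S$ shows that the
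right side is $U_T^2$. This proves \eqref{eq:damping}.

We claim that
\begin{equation}\label{eq:cone}
|\nabla G_S|\leq10r_SU_S,
\qquad
|\nabla U_S^2|\leq20r_SU_S^2 .
\end{equation}
Indeed, $r_{S'},r_{S''}\leq r_S/K$. So the bounds for $S'$ and $S''$ give
$|\nabla G_S|\leq(10\sqrt2/K+2\pi)r_SU_S$, and then
$|\nabla U_S^2|\leq(20/K+10)r_SU_S^2$.

Suppose that $\chi_S(v)>1-K^{-2}$, that is, $|G_S|^2>(1-2K^{-2})W_S$ at $v$. By
the parallelogram law, at this point
\[
|G_{S'}-EG_{S''}|\leq3K^{-1}W_S^{1/2},
\qquad
|G_{S''}|\geq\tfrac12W_S^{1/2}.
\]
Apply \eqref{eq:cone} to $S'$ and $S''$ on a ball of radius $C_*/r_S$. There
$W_S$ varies by a factor of at most $2$, while $G_{S'}$ and $G_{S''}$ vary by at
most $CK^{-1}W_S^{1/2}$. Hence any two such points $v_1,v_2$ in the ball satisfy
$|E(v_1)-E(v_2)|\leq C/K$. This is the last assertion.
\end{proof}

\subsection{Exponential sums over a slice}

For a slice $X=X_\ell(\theta,a)$ and complex numbers $c_w$, put
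\[
\mathcal S(\zeta):=(b\lambda)^{-\ell}\sum_{w\in X}
c_w\,\ee(\zeta\cdot v_\theta(w))\qquad(\zeta\in\R^2).
\]

\begin{lem}\label{lem:level}
Let $\theta_0$ be separated and $0<\eps<1$. There are $\eta>0$ and a
neighborhood such that, for all large $\ell$, uniformly in $\theta$, $a$, and
$|c_w|\leq1$, the set
$\{|\zeta|\leq\lambda^{-\ell}:|\mathcal S(\zeta)|\geq\lambda^{\eta\ell}\}$ has
area at most $\lambda^{-\eps\ell}$.
\end{lem}

\begin{proof}
Take $\gamma$ from Proposition~\ref{prop:noncon}, and put
$\eps_1:=\gamma\eps/104$. Let $C_1\geq1$ be the constant of
Lemma~\ref{lem:count} for $\eps_1$. Fix a large integer $\ell_0$ and put
$K:=\lambda^{-\ell_0}$. The constants $C$ below do not depend on $\ell_0$. We
choose $\eta$ at the end, and we omit the subscript $\theta$.

Suppose that the area is larger. Then the set contains a $1$-separated subset of
diameter at most $\lambda^{-\ell}/\ell^2$ with more than
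$\lambda^{-\eps\ell/2}$ points. By Lemma~\ref{lem:trees} with
$n=\lceil\ell/\ell_0\rceil$, this subset contains a $k$-tree $T$, where
$k:=\lfloor\eps\ell/(12\ell_0)\rfloor$. Choose $\sigma_\zeta$ so that
$\sigma_\zeta\mathcal S(\zeta)>0$, and put
$G(v):=2^{-k}\sum_T\sigma_\zeta\ee(\zeta\cdot v)$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:lower}
\#X\sum_{w\in X}|G(v(w))|^2\geq(b\lambda)^{2\ell}\lambda^{2\eta\ell}.
\end{equation}

We bound the sum from above by \eqref{eq:damping}. Fix $\zeta\in T$, with nodes
$S_1\subset\dots\subset S_k$. Define integers $j_i\geq0$ by
$\lambda^{-j_i}\leq r_{S_i}<\lambda^{-j_i-1}$. Then $j_{i+1}\geq j_i+\ell_0$.
The bound on $\diam T$ gives
$\ell\lambda^{\ell-j_i}\leq1/\ell\leq\lambda^{\ell_0}$, and in particular
$j_k+\ell_0\leq\ell$. Call $w\in X$ \emph{resonant at $i$} if
$\chi_{S_i}(v(w))>1-K^{-2}$.

Fix $i$, put $j=j_i$, and fix a prefix $u\in D^j$. Consider a word $w=uw'\in X$,
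and let $u'$ be the first $\ell_0$ letters of $w'$. The slice condition gives
$\Pi w'=\lambda^{-j}(a-\Pi u)+O(\lambda^{\ell-j})$. Applying \eqref{eq:concat}
twice, we obtain
\[
v(w)=v_0+\lambda^j\bigl(v(u')+O(\ell_0\lambda^{\ell_0})\bigr),
\]
where $v_0$ depends only on $u$ and $a$. These points lie in a ball of radius
$C_*/r_{S_i}$, with $C_*$ independent of $\ell_0$. If $w$ is resonant at $i$,
then Lemma~\ref{lem:damping} confines $\alpha_{S_i}\cdot v(u')$ to $C$ intervals
of length $C\ell_0\lambda^{\ell_0}$. Also, $\Pi u'$ lies in an interval of
length $2M\lambda^{\ell_0}$ determined by $u$. By
Proposition~\ref{prop:noncon}, this leaves at most
$C\ell_0(b\lambda)^{\ell_0}\lambda^{\gamma\ell_0}$ choices for $u'$.

Now prescribe a set of at least $k/2$ indices at which $w$ is resonant. Use the
last bound on the corresponding segments $[j_i,j_i+\ell_0)$. On the at most
$k+1$ remaining segments, use \eqref{eq:tree} and Lemma~\ref{lem:count}. It
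follows that the number of words that are resonant at $k/2$ or more indices is
at most
\[
2^kC_1^{k+1}(C\ell_0)^k\lambda^{\gamma\ell_0k/2}
(b\lambda)^\ell\lambda^{-\eps_1\ell}
\leq C_1(b\lambda)^\ell\lambda^{\eps_1\ell}.
\]
Here we took $\ell_0$ so large that $2C_1C\ell_0\leq\lambda^{-\gamma\ell_0/4}$,
and we used $k\ell_0\geq\eps\ell/13$. For every other word,
\[
\prod_i\chi_{S_i}(v(w))\leq(1-K^{-2})^{k/2}\leq\lambda^{\eps_2\ell},
\]
where $\eps_2>0$ is independent of $\ell$ and $\theta$.

Put $\eta:=\min\{\eps_1,\eps_2\}/6$. By Lemma~\ref{lem:count}, we may shrink the
neighborhood so that $\#X\leq(b\lambda)^\ell\lambda^{-\eta\ell}$ for large
$\ell$. Averaging over $\zeta\in T$, we see that the left side of
\eqref{eq:lower} is at most $C(b\lambda)^{2\ell}\lambda^{4\eta\ell}$. This is a
contradiction for large $\ell$.
\end{proof}

\begin{prop}\label{prop:fup}
Let $\theta_0$ be separated and $0<\eps<1$. There are $q\geq4$ and a
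neighborhood such that, for all large $\ell$, uniformly in $\theta$, $a$, and
the coefficients,
\[
\int_{|\zeta|\leq\lambda^{-\ell}}|\mathcal S(\zeta)|^q\,d\zeta
\leq\lambda^{-\eps\ell}(b\lambda)^{-\ell}\sum_{w\in X}|c_w|^q .
\]
\end{prop}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:level} for $\eps/4$, and put
$q:=\max\{4,4/\eta\}$. Shrink the neighborhood so that
$\#X\leq(b\lambda)^\ell\lambda^{-\eps\ell/(4q)}$ for large $\ell$. Normalize so
that $\sum|c_w|^q=(b\lambda)^\ell$. By H\"older's inequality,
$|\mathcal S|^q\leq\lambda^{-\eps\ell/4}$ everywhere.

The terms with $|c_w|>\lambda^{-\eta\ell/4}$ contribute at most
$\lambda^{(q-1)\eta\ell/4}$ to $|\mathcal S|$. By Lemma~\ref{lem:level}, the
others contribute at most $\lambda^{3\eta\ell/4}$ outside a set of area
$\lambda^{-\eps\ell/4}$. Outside that set we thus have
$|\mathcal S|^q\leq C\lambda^{3\ell}$. The integral is at most
$\lambda^{-\eps\ell/2}+C\lambda^\ell$.
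\end{proof}

\section{Oscillation of the projected measures}\label{sec:osc}

This section contains the main estimate, Proposition~\ref{prop:main}. We first
apply Proposition~\ref{prop:fup} to a narrow band of frequencies. Narrowness is
what allows us to treat the contribution of the later digits as the
coefficients $c_w$.

Fix a separated $\theta_0$ and $0<\eps<1/10$. Let $q$ be as in
Proposition~\ref{prop:fup}, and let $I\times J$ have closure inside the
neighborhood given there. Fix a smooth $\chi:\R\to[0,1]$ that is supported in
$[-1,1]$ and equals $1$ on $[-1/2,1/2]$.

\begin{lem}\label{lem:band}
Fix an integer $k\geq1$. Let $\ell$ be large, $n=k\ell$, $\lambda_1\in I$, and
$r=\lambda_1^n$. Let $I_1$ consist of the points of $I$ within $1/n$ of
$\lambda_1$. If $|\xi|r\geq\lambda_1^{-3\ell}$, then the function
\[
G^\xi(\theta,a):=\frac1r\int\chi\Bigl(\frac{a-y}r\Bigr)\ee(-\xi y)
\,d\nu_\theta(y)
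\]
satisfies
\[
\int_{I_1\times J}\int_\R|G^\xi|^q\,da\,d\theta\leq Cr^{2-3\eps},
\]
where $C$ is independent of $\ell$, $\lambda_1$, and $\xi$.
\end{lem}

\begin{proof}
For $j=0,\ell,\dots,n$, let $O_j$ be the set of parameters within
$3(j/\ell)\lambda_1^{3\ell}$ of $I_1\times J$. On these sets,
$\lambda^i\asymp\lambda_1^i$ for $i\leq n$, with constants depending only on
$b$. Define
\begin{gather*}
G_j(\theta,a):=\frac{\lambda_1^j}r\,\mathbb E_\omega
\Bigl[\chi\Bigl(\frac{a-\lambda^j\Pi_\theta\omega}r\Bigr)
\ee(-\xi\lambda^j\Pi_\theta\omega)\Bigr],\\
\mathcal I_j:=\lambda_1^{-j}\int_{O_j}\int_\R|G_j|^q\,da\,d\theta .
\end{gather*}
Then $G_0=G^\xi$, and $G_j$ vanishes unless $|a|\leq C\lambda_1^j$. Since
$|G_n|\leq1$, we have $\mathcal I_n\leq C$. It is therefore enough to prove
\begin{equation}\label{eq:step}
\mathcal I_j\leq C\lambda_1^{(2-3\eps)\ell}\,\mathcal I_{j+\ell}+Cr^4
\qquad(j<n).
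\end{equation}

Conditioning on the first $\ell$ digits gives
\[
G_j(\theta,a)=(b\lambda_1)^{-\ell}\sum_{w\in D^\ell}
\ee(-\xi\lambda^j\Pi_\theta w)\,G_{j+\ell}(\theta,a-\lambda^j\Pi_\theta w).
\]
Cover $O_j$ by grid squares $Q$ of side
\[
\rho:=\frac{\lambda_1^{\eps\ell}}{|\xi|\lambda_1^{j+\ell}}
\leq\lambda_1^{3\ell}.
\]
The tripled squares $3Q$ lie in $O_{j+\ell}$ and have bounded overlap. Fix $a$
and $Q$, with center $\theta_c=(\lambda_c,t_c)$, and put
$\bar a:=\lambda_c^{-j}a$. On $3Q$, the quantity $\lambda^j\Pi_\theta w$ varies
by $O(n\lambda_1^j\rho)=o(\lambda_1^{j+\ell})$. Since $M$ is large, only words
in $X:=X_\ell(\theta_c,\bar a)$ contribute to the sum. For $w\in X$, put
\begin{align*}
\Phi_w(\theta)&:=\lambda^j(\Pi_\theta w-\bar a)
-\lambda_c^j\,v_{\theta_c}(w)\cdot(\theta-\theta_c),\\
c_w(\theta)&:=\ee(-\xi\Phi_w(\theta))\,
G_{j+\ell}(\theta,a-\lambda^j\Pi_\theta w).
\end{align*}
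With $\zeta:=-\xi\lambda_c^j(\theta-\theta_c)$, we have
\begin{equation}\label{eq:assum}
|G_j(\theta,a)|=(b\lambda_1)^{-\ell}
\Bigl|\sum_{w\in X}c_w(\theta)\,\ee(\zeta\cdot v_{\theta_c}(w))\Bigr| .
\end{equation}
For $\theta\in Q$, note that
$|\zeta|\leq C\lambda_1^{(\eps-1)\ell}\leq\lambda_c^{-\ell}$.

We next check that $c_w$ varies slowly. Put $\Xi:=n|\xi|\lambda_1^{j+\ell}$. On
$3Q$ we have $|\Pi_\theta w-\bar a|\leq C\lambda_1^\ell$, and hence
$|\nabla\Phi_w|\leq Cn\lambda_1^{j+\ell}$. For multi-indices with
$|\beta|\geq2$, we have
$|\partial^\beta\Phi_w|\leq C_\beta n^{|\beta|}\lambda_1^j$. The hypothesis on
$\xi$ gives
\[
|\xi|\lambda_1^{j+\ell}\geq1,\qquad
|\xi|\lambda_1^j\leq(|\xi|\lambda_1^{j+\ell})^2,\qquad
\lambda_1^j/r\leq|\xi|\lambda_1^{j+\ell}.
\]
Consequently, for $|\beta|\geq1$, each of the functions
\[
\xi\Phi_w(\theta),\qquad
\xi\lambda^{j+\ell}\Pi_\theta\omega,\qquad
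\bigl(a-\lambda^j\Pi_\theta(w\omega)\bigr)/r
\]
has $\beta$th derivative at most $C_\beta\Xi^{|\beta|}$ on $3Q$. Thus
$|\partial^\beta c_w|\leq C_\beta r^{-1}\Xi^{|\beta|}$ there.

Now $\rho\Xi=n\lambda_1^{\eps\ell}$. Let $\varphi$ be smooth, supported in
$[-1,1]^2$, of integral $1$, and with vanishing moments up to an order that is
large in terms of $k/\eps$. By Taylor's theorem, for $\theta\in Q$,
\[
c_w(\theta)=\rho^{-2}\int_{3Q}
\varphi\Bigl(\frac{\theta-\theta'}\rho\Bigr)c_w(\theta')\,d\theta'+O(r^5).
\]
The error terms contribute $O(r^4)$ to \eqref{eq:assum}. In the main term, use
Jensen's inequality in $\theta'$. Then change variables from $\theta$ to
$\zeta$, and apply Proposition~\ref{prop:fup} at $\theta_c$ with the
coefficients $c_w(\theta')$. Since
$\rho^{-2}(|\xi|\lambda_1^j)^{-2}=\lambda_1^{(2-2\eps)\ell}$, we get
\begin{multline*}
\int_Q|G_j(\theta,a)|^q\,d\theta\leq Cr^{4q}\rho^2\\
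+C\lambda_1^{(2-3\eps)\ell}(b\lambda_1)^{-\ell}\sum_{w\in D^\ell}
\int_{3Q}|G_{j+\ell}(\theta,a-\lambda^j\Pi_\theta w)|^q\,d\theta .
\end{multline*}
Integrating over $|a|\leq C\lambda_1^j$ and summing over $Q$ gives
\eqref{eq:step}.
\end{proof}

The exponent $2-3\eps$ is almost the dimension of the parameter space. After
the ratio is fixed, it leaves very few bad intercepts, for all slopes at once.

\begin{lem}\label{lem:few}
There are $\gamma\in(0,\eps)$ and a neighborhood $I\times J$ such that the
following holds for almost every $\lambda\in I$. For all large $N$ and
\emph{every} $t\in J$, a $\lambda^N$-separated set of points $a$ with
$\osc_{\lambda^N}(\nu_\theta,a)\geq\lambda^{\gamma N}$ has at most
$\lambda^{-6\eps N}$ elements.
\end{lem}

\begin{proof}
Fix an integer $k\geq41q/\eps$, and put $\gamma:=1/k$. Shrink the neighborhood
so that Lemma~\ref{lem:count} holds with exponent $\gamma$. Given $N$, put
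$\ell:=\lfloor N/(k+10)\rfloor$ and $\delta:=\lambda^N$. Cover $I$ by $O(N)$
intervals $I_1$ as in Lemma~\ref{lem:band}. On each of them,
$\delta\asymp r\lambda_1^{10\ell}$.

For $\psi\in\mathcal P$ we have $\psi_\delta(y)=\chi(y/r)\psi_\delta(y)$ and
$|\widehat\psi(x)|\leq C\min\{|x|,|x|^{-3}\}$. Fourier inversion gives
\[
|\nu_\theta*\psi_\delta(a)|
\leq r\int|\widehat\psi(\delta\xi)|\,|G^\xi(\theta,a)|\,d\xi .
\]
By Lemma~\ref{lem:count}, $|G^\xi|\leq Cr^{-\gamma}=C\lambda_1^{-\ell}$. The
range $|\xi|r<\lambda_1^{-3\ell}$ therefore contributes $O(\lambda_1^{3\ell})$,
and the range $|\xi|r>\lambda_1^{-20\ell}$ contributes $O(\lambda_1^{9\ell})$.
Both are $o(\delta^\gamma)$. Hence
\[
\osc_\delta(\nu_\theta,a)\leq o(\delta^\gamma)+C\mathcal M(\theta,a),
\]
where $\mathcal M$ is the integral of $r|G^\xi|$ over the remaining
frequencies. By Minkowski's inequality and Lemma~\ref{lem:band},
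\[
\int_{I_1\times J}\int_\R\mathcal M^q\leq C\lambda_1^{-20q\ell}r^{2-3\eps}.
\]

Let $\Omega_N(\lambda)$ be the set of $(t,a)\in J\times\R$ with
$\osc_\delta(\nu_\theta,a)\geq\delta^\gamma/2$, and let $|\Omega_N(\lambda)|$ be
its area. By Chebyshev's inequality and the choice of $k$,
\[
\int_{I_1}|\Omega_N(\lambda)|\,d\lambda
\leq C\lambda_1^{(2-3\eps)N-(21q+20)N/k}\leq C\lambda_1^{(2-4\eps)N}.
\]
It follows that
$\sum_N\int_I\lambda^{-(2-5\eps)N}|\Omega_N(\lambda)|\,d\lambda<\infty$. Thus,
for almost every $\lambda$, we have $|\Omega_N(\lambda)|\leq\delta^{2-5\eps}$
for all large $N$.

By Lemma~\ref{lem:count}, the function $(t,a)\mapsto\osc_\delta(\nu_\theta,a)$
is $C\delta^{-1-\gamma}$-Lipschitz. So a point at which it is at least
$\delta^\gamma$ lies in a square of side $c\delta^{1+2\gamma}$ contained in
$\Omega_N(\lambda)$. For $\delta$-separated intercepts these squares are
disjoint. Their number is at most
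$C\delta^{-5\eps-4\gamma}\leq\delta^{-6\eps}$.
\end{proof}

\begin{prop}\label{prop:main}
Almost every $\lambda\in(1/b,1)$ has the following property. For every
separated slope $t_0$ and every integer $R\geq2$, there are $\gamma>0$, $C$, and
an open interval $J\ni t_0$ such that
\[
\osc_{\lambda^{Rj}}(\nu_{\lambda,t})\leq C\lambda^{\gamma Rj}
\]
whenever $t\in J$, $j\geq1$, and $\Delta_j(\lambda,t)\geq\lambda^{Rj}$.
\end{prop}

\begin{proof}
Fix $R$ and a separated $\theta_0$. Apply Lemma~\ref{lem:few} with $\eps$ so
small that $s(\lambda_0)-1>8\eps R$. Shrink the neighborhood so that
$s-1\geq8\eps R$ on it and Lemma~\ref{lem:count} holds with exponent
$\gamma/2$. Let $\lambda$ satisfy the conclusion of Lemma~\ref{lem:few}, let $j$
be large, and put $N:=(R-1)j$. By self-similarity,
\[
\osc_{\lambda^{Rj}}(\nu_\theta,a)\leq(b\lambda)^{-j}\sum_{w\in X_j(\theta,a)}
\osc_{\lambda^N}\bigl(\nu_\theta,\lambda^{-j}(a-\Pi_\theta w)\bigr).
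\]
If $\Delta_j(\theta)\geq\lambda^{Rj}$, then the points on the right are
$\lambda^N$-separated. So at most $\lambda^{-6\eps N}$ terms exceed
$\lambda^{\gamma N}$, and each of these is at most $C\lambda^{-\gamma N/2}$. The
right side is therefore at most
\[
C\lambda^{\gamma N-\gamma j/2}+C\lambda^{(s-1)j-7\eps N}
\leq C\lambda^{\gamma j/2}.
\]
This is the required bound, after renaming $\gamma$.

For each $R$, countably many of these neighborhoods cover all separated
parameters. We discard the corresponding null sets of ratios.
\end{proof}

\section{Intersections with curved arcs}\label{sec:arcs}

In this section we prove the results of the introduction. We fix
$\lambda\in\Lambda(D)$ with the property in Proposition~\ref{prop:main}. No
further ratios will be discarded.

\subsection{Densities along curves}

For an interval $J$ and $0\leq\rho\leq1$, let $\mathcal F(J,\rho)$ be the class
of $C^2$ functions $f:P\to\R$ with $f'(P)\subset J$ and
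$\rho\leq|f''|\leq2\rho$. If $f\in\mathcal F(J,\rho)$ and $w\in D^n$, then
$f_w\in\mathcal F(J,\lambda^n\rho)$. For a $1$-Lipschitz function $g$ with
$|g|\leq1$, let $m_{f,g}$ be the image of $g(x)\,d\mu(x,y)$ under $y-f(x)$.

\begin{prop}\label{prop:curve}
Let $t_0$ be separated. There are an open interval $J(t_0)\ni t_0$ and constants
$\gamma>0$, $0<r<1$, and $C$ with the following property. Let
$f\in\mathcal F(J(t_0),\rho)$ and $\delta=r^j$. If $\delta\leq\rho^6$, or if
$t_0\in f'(P)$, then
\[
\osc_\delta(m_{f,g})\leq C\delta^\gamma .
\]
If $\rho>0$, then $m_f$ has a continuous density bounded by $C\rho^{-(s-1)/2}$.
\end{prop}

\begin{proof}
Choose a multiple $R$ of $4$ such that $R\geq16s/(s-1)$ and
$\Delta_j(\lambda,t_0)\geq\lambda^{Rj/4}$ for all $j$. Take $J$ and $\gamma$
from Proposition~\ref{prop:main}, and decrease $\gamma$ so that
$\gamma\leq(s-1)/8$. Shrink $J$ so that Lemma~\ref{lem:count} holds with
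$\eps:=\gamma/6$. Put $r:=\lambda^{3R}$, $\eta:=\lambda^{Rj}$, and $n:=2Rj$, so
that $\delta=\eta^3$ and $\lambda^n=\eta^2$. We may assume that $j$ is large.

Since we may add a constant to $f$, it suffices to estimate
\[
m_{f,g}*\psi_\delta(0)=(b\lambda)^{-n}\sum_{w\in X_n(f)}
\int g(x_w+\lambda^nx)\,\psi_\eta(f_w(x)-y)\,d\mu(x,y).
\]
There are at most $C(b\lambda)^n\eta^{-2\eps}$ terms. Put $t_w:=f'(x_w)$. In
each integral, replace the weight by $g(x_w)$ and replace $f_w(x)$ by
$f_w(0)+t_wx$. Both changes are $O(\eta^2)$. By Lemma~\ref{lem:count}, the
integral changes by $O(\eta^{1-\eps})$. The new integral is at most
$\osc_\eta(\nu_{\lambda,t_w})$ in modulus.

Call $w$ \emph{bad} if $\Delta_j(\lambda,t_w)<\eta$. By
Proposition~\ref{prop:main}, the errors and the words that are not bad
contribute at most
$C\eta^{-2\eps}(\eta^{1-\eps}+\eta^\gamma)\leq C\eta^{\gamma/2}$.

Suppose that $\delta\leq\rho^6$, that is, $\rho\geq\eta^{1/2}$. Put $n':=Rj/4$.
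By Lemma~\ref{lem:slopes} and $|f''|\geq\rho$, the numbers $x_w$ with $w$ bad
lie in $b^{2j}$ intervals of length
$C\lambda^{(R-1)j}/\rho\leq C\lambda^{n'}$. If $u$ is the prefix of length $n'$
of a bad word, then $z_u$ is within $C\lambda^{n'}$ of the part of the graph
over one of these intervals. The points $z_u$ are $c\lambda^{n'}$-separated, so
there are $O(b^{2j})$ such prefixes. Each has at most
$C(b\lambda)^{n-n'}\eta^{-2\eps}$ extensions, and each term is
$O(\eta^{-\eps})$. The bad words thus contribute at most
\[
Cb^{2j}(b\lambda)^{-n'}\eta^{-3\eps}
=C\eta^{-2s/R+(s-1)/4-\gamma/2}\leq C\eta^{\gamma/2}.
\]

Suppose instead that $\rho<\eta^{1/2}$ and $t_0\in f'(P)$. Then
$|t_w-t_0|\leq C\eta^{1/2}$, and so
$\Delta_j(\lambda,t_w)\geq\eta^{1/4}-C\eta^{1/2}\geq\eta$. There are no bad
words in this case.

This proves the oscillation bound, with exponent $\gamma/6$. For the last
claim, apply \eqref{eq:holder} at the first scale $\delta=r^j\leq\rho^6$. At
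that scale, $\|m_f*\phi_\delta\|_\infty\leq C\delta^{-\eps}\leq C\rho^{-\gamma}$.
\end{proof}

Call $f$ \emph{admissible} if, for some separated $t_0$, either
$f\in\mathcal F(J(t_0),\rho)$ with $\rho>0$, or $f$ is affine with slope $t_0$.
Then $m_f$ has a continuous density. Let $H(f)$ be its value at $0$. This value
is zero if the graph of $f$ misses $F$. By self-similarity,
\begin{equation}\label{eq:H}
H(f)=(b\lambda)^{-n}\sum_{w\in D^n}H(f_w).
\end{equation}
For a separated slope $t$, let $h=h_t$ be the H\"older continuous density of
$\nu_{\lambda,t}$. Thus $H(f)=h(a)$ when $f(x)=a+tx$, and
\begin{equation}\label{eq:h}
h(a)=(b\lambda)^{-n}\sum_{w\in D^n}h\bigl(\lambda^{-n}(a-\Pi w)\bigr).
\end{equation}

For a curved arc $\Gamma$, let $\Gamma_0$ consist of the endpoints and the
points where the tangent is vertical or its slope is not separated. The tangent
direction is a locally bi-Lipschitz function on $\Gamma$. So
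Lemma~\ref{lem:slopes} gives $\dimH\Gamma_0=0$.

Let $z=z_\omega\in F\cap(\Gamma\setminus\Gamma_0)$, and let $t$ be the slope at
$z$. Near $z$, the arc is the graph of a function $f$. For large $n$, the
function $f_n:=f_{\omega|n}$ is defined on $P$, belongs to
$\mathcal F(J(t),\rho_n)$ for some $\rho_n>0$, and satisfies $t\in f_n'(P)$. Put
$a_n:=\Pi(\omega_n\omega_{n+1}\cdots)$. Then $f_n(x)-a_n-tx\to0$ in $C^1(P)$. By
Proposition~\ref{prop:curve}, the estimate \eqref{eq:holder} holds for the
measures $m_{f_n}$ uniformly in $n$. It follows that
\begin{equation}\label{eq:blowup}
\sup_{c\in\R}|H(f_n+c)-h_t(a_n+c)|\longrightarrow0 .
\end{equation}

\begin{lem}\label{lem:measure}
Let $f$ be admissible, and let $E$ be the intersection of its graph with $F$.
Then $\HH^{s-1}(E)<\infty$. If $H(f)>0$, then $\HH^{s-1}(E)>0$.
\end{lem}

\begin{proof}
At most $b^nm_f([-C\lambda^n,C\lambda^n])\leq C\lambda^{-(s-1)n}$ level-$n$
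cylinders meet the graph. This proves finiteness.

By \eqref{eq:H}, the formula $\tau(F_w):=\lambda^{(s-1)n}H(f_w)$, $w\in D^n$,
defines a measure on $E$ of total mass $H(f)$. We claim that $H(f_{\omega|n})$
is bounded in $n$ for $\tau$-almost every point $z_\omega$. This is clear if $f$
is affine. Otherwise, Proposition~\ref{prop:curve} gives
$\tau(F_w)\leq C\lambda^{(s-1)n/2}$, so $\tau$ vanishes on sets of dimension
zero. Hence the slope of the graph is separated at $\tau$-almost every point,
and the claim follows from \eqref{eq:blowup}.

Thus $\tau(B(z,\delta))\leq C_z\delta^{s-1}$ for $\tau$-almost every $z$. The
mass distribution principle completes the proof.
\end{proof}

\subsection{The two alternatives}

The next lemma says that a line is thin whenever the density vanishes on it. Its
use of an invariant subset is in the spirit of Jordan and Rapaport~\cite{JR}.

\begin{lem}\label{lem:thin}
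Let $t$ be separated and $\eps>0$. For all large $k$, every line $y=a+tx$ with
$h_t(a)=0$ meets at most $\lambda^{-\eps k}$ level-$k$ cylinders.
\end{lem}

\begin{proof}
Let $\mathcal N:=\{\Pi\omega:h(\Pi\omega)=0\}$. Choose an interval $U$ on which
$h>0$. By \eqref{eq:h}, $h>0$ on $\Pi w+\lambda^nU$ for every $w\in D^n$. Hence
$\mathcal N$ is porous, and its upper box dimension is less than $1$.

By \eqref{eq:h} again, the set $\{\omega:\Pi\omega\in\mathcal N\}$ is shift
invariant. Let $\mathcal W_n$ be its set of prefixes of length $n$, and write
$\#\mathcal W_n=\lambda^{-\beta_nn}$. Since
$\mathcal W_{n+k}\subset\mathcal W_n\mathcal W_k$, the numbers $\beta_n$
converge to $\beta:=\inf_n\beta_n$. Apply \eqref{eq:shmerkin} with the uniform
vector on $\mathcal W_k$. For every $\eps'>0$, an interval of length
$\lambda^{mk}$ contains $\Pi w$ for at most
\begin{equation}\label{eq:Wcount}
C\lambda^{-(\max\{\beta_k-1,0\}+\eps')mk}
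\end{equation}
words $w\in\mathcal W_{mk}$. All these points are within $C\lambda^{mk}$ of
$\mathcal N$. Letting $m\to\infty$, and then $\eps'\to0$ and $k\to\infty$, we
find that $\mathcal N$ has upper box dimension at least $\min\{1,\beta\}$.
Therefore $\beta<1$.

Fix $k$ with $\beta_k<1$. If $h(a)=0$, then every level-$n$ cylinder met by the
line corresponds to a word $w\in\mathcal W_n$ with $|\Pi w-a|\leq C\lambda^n$.
By \eqref{eq:Wcount}, there are at most $C\lambda^{-\eps'n}$ such words, for all
$n$ and uniformly in $a$. Take $\eps'<\eps$.
\end{proof}

Where the density is positive, it provides a recurrent set in the sense of
Moreira and Yoccoz~\cite{MY}; compare the strict returns in~\cite{JLX}.

\begin{lem}\label{lem:stable}
Let $t$ be separated and $c_1>0$. There is $\eps>0$ such that, if
$f\in C^1(P)$, $|f'-t|<\eps$ on $P$, and $h_t(f(0))>c_1$, then the graph of $f$
meets $F$ in positive dimension.
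\end{lem}

\begin{proof}
Put $c_0:=1/(16M)$. We may assume that $c_1<c_0/2$. By uniform continuity of
$h$, if $k$ is large and $h(a)>c_1$, then
\[
\#X_k(\theta,a)\leq b^k\nu_\theta([a-2M\lambda^k,a+2M\lambda^k])
\leq8M(b\lambda)^kh(a).
\]
So in \eqref{eq:h} with $n=k$, the terms smaller than $c_0$ contribute at most
$h(a)/2$. Since $h$ is bounded and $k$ is large, at least two words $w\in D^k$
satisfy $h(\lambda^{-k}(a-\Pi w))\geq c_0$.

Take $a=f(0)$. Then $f_w(0)$ differs from $\lambda^{-k}(a-\Pi w)$ by
$O(\eps\lambda^{-k})$. For small $\eps$, both functions $f_w$ again satisfy the
hypotheses. Iteration produces a binary tree of words, with $k$ letters per
generation, along which $|f_w(0)|\leq M$. Its limit set lies on the graph and
has dimension $\log2/(k\log(1/\lambda))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Let $t$ be separated. By Lemma~\ref{lem:slopes}, this excludes a set of
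dimension zero. Proposition~\ref{prop:curve} with $\rho=0$ gives the H\"older
density. The two cases follow from Lemmas~\ref{lem:measure} and~\ref{lem:thin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
Let $Z_\lambda$ be the set of directions whose slope lies in none of the
intervals $J(t_0)$, together with the vertical direction. It is closed, and it
has dimension zero by Lemma~\ref{lem:slopes}.

Consider a point of $\Gamma$ whose tangent direction is not in $Z_\lambda$. If
it is an endpoint, extend $\Gamma$ slightly. In all small cylinders near this
point, the rescaled arc is the graph of an admissible function. So
$\HH^{s-1}(F\cap\Gamma)$ is finite near the point, by Lemma~\ref{lem:measure}.
Since the densities are bounded, $\mu(\Gamma^\delta)=O(\delta)$ near the point
as well. The remaining points lie in $\Gamma_0$. This proves $\sigma$-finiteness
in (i) and, by compactness, the upper bounds in (iii).

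For $z\in F\cap(\Gamma\setminus\Gamma_0)$, we use the notation of
\eqref{eq:blowup}. Suppose first that $\limsup_nh_t(a_n)>0$ for some such $z$.
Then $H(f_n)>0$ for some large $n$. Hence $\HH^{s-1}(F\cap\Gamma)>0$ by
Lemma~\ref{lem:measure}, and $\mu(\Gamma^\delta)\geq c\delta$. Moreover, for a
suitable large $n$, the function $f_n$ satisfies the hypotheses of
Lemma~\ref{lem:stable}, with $c_1$ equal to half of the upper limit. These
hypotheses are open in the $C^1$ topology, so the conclusion of (ii) holds.

Suppose now that $h_t(a_n)\to0$ for every such $z$. We show that
$\dimH(F\cap\Gamma)=0$. Fix $\eps>0$ and $z$, and take $k$ from
Lemma~\ref{lem:thin} for the slope at $z$. For all large $n$, the graph of $f_n$
meets at most $\lambda^{-\eps k}$ level-$k$ cylinders. Otherwise, along a
subsequence, the graphs would meet one fixed larger family of cylinders and
would converge to a line $y=a+tx$ with $h_t(a)=0$. By compactness this line
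would meet every cylinder of the family, contrary to Lemma~\ref{lem:thin}.

Thus $z$ belongs to a set $E(k,n_0)$, defined as follows. It consists of the
points of $F\cap\Gamma$ whose level-$n$ cylinder contains at most
$\lambda^{-\eps k}$ level-$(n+k)$ cylinders meeting $\Gamma$, for every
$n\geq n_0$. This set is covered by $b^{n_0}\lambda^{-\eps km}$ cylinders of
level $n_0+km$, so it has dimension at most $\eps$. There are countably many
such sets, $\eps$ is arbitrary, and $\dimH\Gamma_0=0$. Hence
$\dimH(F\cap\Gamma)=0$. This completes the proof of (i)--(iii).

For (iv), use a partition of unity. We may assume that $\sigma$ is the image of
$g(x)\,dx$ under $x\mapsto(x,f(x))$. Here $g$ is Lipschitz and is supported
inside an interval on which $f'\in J(t_0)$ and $|f''|$ varies by a factor less
than $2$. Smoothing $\mu*\sigma$ by $\phi_\delta$ in the vertical direction gives
the function
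\[
p_\delta(x_0,y_0):=\int g(x_0-x)\,\phi_\delta\bigl(y_0-f(x_0-x)-y\bigr)
\,d\mu(x,y).
\]
Split $\mu$ into cylinders of a fixed large level $n$. On each cylinder that
contributes, the rescaling of $x\mapsto y_0-f(x_0-x)$ belongs to
$\mathcal F(J(t_0),\rho)$, with $\rho>0$ independent of $(x_0,y_0)$. By
Proposition~\ref{prop:curve},
\[
\|p_{r\delta}-p_\delta\|_\infty\leq C\delta^\gamma
\qquad(\delta=\lambda^nr^j,\ j\text{ large}).
\]
Since $p_\delta$ is $O(\delta^{-2})$-Lipschitz on $\R^2$, these functions
converge uniformly to a H\"older continuous function. It is the density of
$\mu*\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sum}]
Clearly $\mathcal G\subset F+\Gamma$, and $\mathcal G$ is open by
Theorem~\ref{thm:arcs}(i) and (ii). Let $z\in F+(\Gamma\setminus\Gamma_0)$. The
arc $z-\Gamma$ then passes through a point of $F$ with a separated slope $t$, so
\eqref{eq:blowup} applies there. Let $U$ be a nondegenerate compact interval on
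which $h_t>0$. For large $n$ and all $c\in U-a_n$, we have $H(f_n+c)>0$. By
Lemma~\ref{lem:measure}, $z+(0,\lambda^nc)\in\mathcal G$. The numbers $a_n$ are
bounded. Hence $z\in\overline{\mathcal G}$, and $\mathcal G$ has positive upper
density at $z$ on the vertical line through $z$.

Since $\Gamma\setminus\Gamma_0$ is dense in $\Gamma$, the set $\mathcal G$ is
dense in $F+\Gamma$. The set $F+\Gamma_0$ has dimension at most $s<2$, because
$F$ has box dimension $s$. The Lebesgue density theorem on vertical lines and
Fubini's theorem now show that the compact set $(F+\Gamma)\setminus\mathcal G$
is null.
\end{proof}

\begin{rem}
The set $Z_\lambda$ cannot always be taken empty; compare the sharpness examples
in~\cite{Yu}. The natural measure on $C_\lambda$ gives mass comparable to
$\delta^{3s/4}$ to the rectangle $[0,\delta^{1/2}]\times[1-\delta,1]$. This
rectangle lies within $O(\delta)$ of $S^1$. When $s<4/3$, the conclusion of
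Theorem~\ref{thm:arcs}(iv) therefore fails at a horizontal tangent.
\end{rem}

\section{Concluding remarks and open problems}\label{sec:open}

For almost every ratio, Theorem~\ref{thm:arcs} reduces the computation of
$\dimH(F_\lambda\cap\Gamma)$ to the question of whether it is positive. The
following problems remain.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Does Theorem~\ref{thm:arcs} hold for every $\lambda\in\Lambda(D)$? We
discard ratios only through the averaging in Lemma~\ref{lem:few}. By~\cite{JLX},
a positive answer would imply the conjecture of~\cite{JKLW} for $C_{1/3}$.
\item Can $Z_\lambda$ be taken finite? Is
$z\mapsto\HH^{s-1}(F_\lambda\cap(z-\Gamma))$ continuous when the tangents of
$\Gamma$ avoid $Z_\lambda$? Yu~\cite{Yu} raised the second question for
missing-digit sets.
\item Is there a zero-or-full law for self-similar sets in $\R^d$ and
sufficiently twisted submanifolds of higher codimension?
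\end{enumerate}

\end{document}
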